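\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\makeatletter
\def\@seccntformat#1{\csname the#1\endcsname.\quad}
\renewcommand\subsection{\@startsection{subsection}{2}{\z@}%
 {3.25ex plus 1ex minus .2ex}{-.5em}{\normalfont\normalsize\bfseries}}
\makeatother
\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\Dr}{{\mathsf D}}
\newcommand{\kk}{\Bbbk}
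\newcommand{\tens}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\ainf}{$A_\infty$}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{A construction of quotient $A_\infty$-categories\\ by hiding objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lyubashenko and Ovsienko on the
quotient of the category of complexes by acyclic complexes. Over a field,
K-injective resolutions form an \ainf-functor, this functor induces an
\ainf-equivalence of the quotient with the category of K-injective
complexes, and the 0-th cohomology of the quotient is the derived category.
We identify the bar construction of a quotient $\Dr(\cc|\cb)$ with a full
subquiver of the bar construction of $\cc$ in which the objects of $\cb$
are doubled. The quotient structure, its functoriality and the equivalence
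are then obtained by restriction.
\end{abstract}

Drinfeld \cite[Section~3.1]{Dri} forms the quotient of a differential graded
category by freely adjoining a contracting homotopy for each object of a
full subcategory. Lyubashenko and Ovsienko \cite{LO} extend this to a
quotient $\Dr(\cc|\cb)$ of an arbitrary \ainf-category $\cc$ by a full
subcategory $\cb$. Their main result \cite[Section~9.2]{LO} concerns the
category $\cc$ of complexes in an Abelian category over a field, with its
subcategories $\cb$ of acyclic and $\ci$ of K-injective complexes. A choice
of K-injective resolutions extends, in an essentially unique way, to a
unital \ainf-functor $i:\cc\to\ci$. The induced \ainf-functor
$\Dr(\cc|\cb)\to\Dr(\ci|\cb\cap\ci)$ is an equivalence. Both quotients are
\ainf-equivalent to $\ci$, and their 0-th cohomology is the derived category.
We construct $\Dr(\cc|\cb)$ afresh and prove all these assertions
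(Theorem~\ref{thm-main}).

In \cite{LO} the quotient is built by conjugating with a coalgebra
automorphism, and combinatorial computations show that the conjugated
functors and transformations preserve it. The resolution functor takes four
obstruction arguments. The contractible subcategory $\cb\cap\ci$ is removed
by an infinite sequence of changes of the \ainf-structure.

The shortest other route that we know has two steps. A filtration by the
length of tensors shows that $\ci\to\Dr(\cc|\cb)$ is a quasi-equivalence, cf.\
\cite[Section~3]{Dri}, \cite[Section~3.1]{GPS}. This step is brief, and it
suffices if only the statement about $H^0$ is wanted. The \ainf-equivalence
then comes from the general theorem on inverting quasi-equivalences
\cite{LH}, \cite[Theorem~8.8]{Lyu}, \cite[Theorem~2.9]{Sei}, which is proved
with model structures, obstruction theory or minimal models. This route still
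relies on the computations of \cite{LO} for the functor induced by $i$ on the
quotients.

The proof below needs neither step, nor those computations. We add to $\cc$ a
second, \emph{hidden}, copy of each object of $\cb$. The bar construction of
the enlarged category, taken between the original objects, \emph{is} the bar
construction of $\Dr(\cc|\cb)$. So the \ainf-identities for the quotient are
inherited from $\cc$. Moreover, the two copies of an acyclic complex may be
resolved differently. If the hidden copy is resolved by the zero complex, the
resolution functor restricts directly to the quasi-inverse
$\Dr(\cc|\cb)\to\ci$, and no contractible subcategory is left to remove.

We have not found these two observations in the literature. The other tools
are known. Twisting cochains go back to Brown \cite{Bro}. Solving a
Maurer--Cartan equation by a fixed point, and checking the solution with the
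Bianchi identity, is Kuranishi's method \cite{Kur}; for related
\ainf-recursions see Kadeishvili \cite{Kad} and Petersen \cite{Pet}. The use
of cones in Sections \ref{sec-cones} and~\ref{sec-qis} follows
\cite[Sections 8 and~9.1]{LO}. The last assertion of Lemma~\ref{lem-compare}
is a case of \cite[Proposition~7.15]{Lyu}. We prove what we need of all this.
No result of \cite{LO} is used, and its auxiliary theory of general unital
\ainf-categories (Sections 5--8 there) is neither needed nor reproved.

\subsection*{Outline of the article with comments.}
The first section fixes notation and writes out the definitions of
\ainf-functors and \ainf-transformations when the target is differential
graded.

The second section introduces hidden objects. It constructs $\Dr(\cc|\cb)$,
together with the induced functors and transformations, for arbitrary
\ainf-categories over a commutative ring (Proposition~\ref{pro-restrict}).

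The third section obtains a resolution functor from one quadratic recursion
(Proposition~\ref{pro-resolve}). Uniqueness of the functor and invertibility
of transformations come from a geometric series (Lemma~\ref{lem-compare}).

The fourth section applies the recursion to complexes twice, without and with
hidden objects, and so proves Theorem~\ref{thm-main}.

\section{Conventions}

Our notation is that of \cite{Lyu,LO}. The ground ring $\kk$ is commutative,
and all categories are small in a fixed universe. Maps act on the right, so
$fg$ means first $f$, then $g$. The sign rule is
$(x\tens y)(f\tens g)=(-)^{yf}xf\tens yg$, where a letter in an exponent
stands for its degree. The suspension map $s:\ca\to s\ca=\ca[1]$ has
degree~$-1$.

For a graded quiver $\ca$, the module $Ts\ca(X,Y)$ is the direct sum of the
modules
\[ s\ca(X_0,X_1)\tens\dots\tens s\ca(X_{n-1},X_n),
\qquad n\ge0,\quad X_0=X,\quad X_n=Y. \]
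Their decomposable elements are called \emph{words} of length $n$, with
\emph{inner objects} $X_1,\dots,X_{n-1}$. For $n=0$ the module is $\kk$,
spanned by the empty word at $X=Y$. The comultiplication $\Delta$ is the sum
of the cuts of a word at $X_0,\dots,X_n$.

An \ainf-structure $b$, an \ainf-functor $f$ and an \ainf-transformation
$r:f\to g$ are families of maps between such modules, subject to
\[ b\Delta=\Delta(1\tens b+b\tens1),\qquad f\Delta=\Delta(f\tens f),\qquad
r\Delta=\Delta(f\tens r+r\tens g). \]
Here $b$ has degree 1, kills empty words and satisfies $b^2=0$. The map $f$
has degree 0, preserves empty words and the span of nonempty words, and
satisfies $fb=bf$. The map $r$ sends words from $X$ to $Y$ to sums of words
from $Xf$ to $Yg$. These maps are determined by their components $b_n$,
$f_n$, $r_n$, which are the restrictions of $b\pr_1$, $f\pr_1$, $r\pr_1$ to
words of length $n$. Put $rB_1=rb-(-)^rbr$. A \emph{natural} transformation
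is a $B_1$-cycle of degree $-1$. Cohomologous ones are called
\emph{equivalent}, written $r\equiv r'$.

In a differential graded category we denote composition by $x\cdot y$, so
that $(x\cdot y)d=x\cdot(yd)+(-)^y(xd)\cdot y$. It is an \ainf-category with
\[ (xs)b_1=(xd)s,\qquad (xs\tens ys)b_2=(-)^y(x\cdot y)s,\qquad
b_n=0\quad(n>2). \]
An \ainf-functor $f$ between differential graded categories is \emph{unital}
if each $(1_Xs)f_1-1_{Xf}s$ is a boundary \cite[Section~8]{Lyu}.

\subsection{Cochains.}
Let $\ca$ be an \ainf-category and $\ce$ a differential graded category. For
maps $f,g:\Ob\ca\to\Ob\ce$ let $[f,g]$ be the graded module of
\emph{cochains}, that is, of families of linear maps
$x:Ts\ca(X,Y)\to\ce(Xf,Yg)$. The restriction of $x$ to words of length $n$ is
its component $x_n$. For $x\in[f,g]$ and $y\in[g,u]$ let $x\cdot y$ be
$\Delta(x\tens y)$ followed by composition in $\ce$. This product is
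associative. The operator $x\partial=xd+(-)^xbx$ satisfies
\[ \partial^2=0,\qquad
(x\cdot y)\partial=x\cdot(y\partial)+(-)^y(x\partial)\cdot y. \]

When computing with cochains, we denote $f\pr_1s^{-1}$ and $r\pr_1s^{-1}$
again by $f$ and $r$. In $\ce$ we have
$b\pr_1=\pr_1b_1+\Delta(\pr_1\tens\pr_1)b_2$, and
$\Delta(xs\tens ys)b_2=(-)^y(x\cdot y)s$ for cochains $x$, $y$. Substitute
this into the definitions. An \ainf-functor $\ca\to\ce$ becomes a map of
objects $f$ with a cochain $f\in[f,f]^1$ such that
\begin{equation}\label{eq-functor}
f_0=0,\qquad f\partial=f\cdot f.
\end{equation}
The differential $B_1$ on transformations $f\to g$ becomes
\begin{equation}\label{eq-delta}
x\delta=x\partial-x\cdot g+(-)^xf\cdot x,\qquad x\in[f,g],
\end{equation}
and natural transformations become $\delta$-cycles of degree 0.

The complexes $([f,g],\delta)$ with the above product form the differential
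graded category $A_\infty(\ca,\ce)$ of \cite[Section~5]{Lyu}. Its identity
morphism $1_f$ sends the empty word at $X$ to $1_{Xf}$ and kills nonempty
words. A natural transformation is \emph{invertible} if it is so in
$H^0A_\infty(\ca,\ce)$. Two unital \ainf-functors are \emph{quasi-inverse} if
both composites are isomorphic, in this sense, to identity functors. Their
first components then induce quasi-inverse equivalences of the categories
$H^0$ \cite[Section~8.13]{Lyu}.

\section{An $A_\infty$-category}

\begin{definition}
An \ainf-category $\ce$ is \emph{marked} if each of its objects is declared
either \emph{visible} or \emph{hidden}. An \ainf-functor is \emph{marked} if
it takes visible objects to visible ones and hidden objects to hidden ones.
The graded quiver $\ce^\circ$ has the visible objects of $\ce$ as its
objects, and $s\ce^\circ(X,Y)$ is spanned by the nonempty words from $X$ to
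$Y$ whose inner objects are all hidden.
\end{definition}

A word with visible ends breaks up uniquely, at its visible inner objects,
into words of this kind. Therefore
\begin{equation}\label{eq-bar}
Ts\ce^\circ(X,Y)=Ts\ce(X,Y)\qquad\text{for visible }X,\ Y.
\end{equation}
For a map $x$ defined on $Ts\ce$, denote by $x^\circ$ its restriction to
words with visible ends.

\begin{proposition}\label{pro-restrict}
Let $f,g:\ce\to\cf$ be marked \ainf-functors between marked
\ainf-categories, and let $r:f\to g$ be an \ainf-transformation. Then
$(\ce^\circ,b^\circ)$ is an \ainf-category, $f^\circ:\ce^\circ\to\cf^\circ$
is an \ainf-functor, and $r^\circ:f^\circ\to g^\circ$ is an
\ainf-transformation. Restriction preserves identity functors and composition
of functors, and it commutes with $B_1$.
\end{proposition}

\begin{proof}
Let $P$ project $\bigoplus_ZTs\ce(X,Z)\tens Ts\ce(Z,Y)$ onto the summands
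with visible $Z$, and likewise for $\cf$. Under \eqref{eq-bar} the
comultiplication of $Ts\ce^\circ$ is $\Delta P$. Each of the maps $1\tens b$,
$b\tens1$, $f\tens f$, $f\tens r$, $r\tens g$ replaces the middle object $Z$
with $Z$, $Zf$ or $Zg$, hence commutes with $P$. So the three defining
equations remain true with $\Delta P$ in place of $\Delta$. The remaining
conditions and assertions do not involve $\Delta$, and they survive
restriction.
\end{proof}

\subsection{The quotient.}\label{sec-quotient}
Let $\cb$ be a full subcategory of an \ainf-category $\cc$. Let $\wt\cc$ have
the objects of $\cc$, declared visible, and a hidden copy $U'$ of each
$U\in\Ob\cb$. Morphisms and operations in $\wt\cc$ are those of $\cc$, the
primes being ignored. Put
\[ \Dr(\cc|\cb)=\wt\cc^{\,\circ}. \]
Let $\cj\subset\ci$ be another such pair, and let $f:\cc\to\ci$ take $\Ob\cb$
into $\Ob\cj$. The components of $f$ define a marked \ainf-functor
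$\wt f:\wt\cc\to\wt\ci$ with $U'\wt f=(Uf)'$. Likewise, a transformation
$r:f\to g$ between two such functors defines $\wt r:\wt f\to\wt g$. Put
$\Dr(f)=\wt f^{\,\circ}$ and $\Dr(r)=\wt r^{\,\circ}$. By
Proposition~\ref{pro-restrict}, $\Dr(\id)=\id$, $\Dr(fg)=\Dr(f)\Dr(g)$, and
$\Dr(r)$ is natural if $r$ is.

These are exactly the category, functors and transformations of \cite{LO}.
The quiver is that of \cite[Definition~2.1]{LO}. To find the components of
$b^\circ$, $\Dr(f)$ or $\Dr(r)$, concatenate the arguments, apply $b$,
$\wt f$ or $\wt r$, and keep the terms with no visible inner object. For
instance, if the first argument has length $k$ and the last has length $l$,
then $b^\circ_n$ is the sum of the terms
$1^{\tens q}\tens b_m\tens1^{\tens t}$ with $q<k$ and $t<l$. This rule gives
the formulas displayed in \cite[Propositions 2.2, 3.1 and~4.1]{LO}.

\subsection{Differential graded categories.}\label{sec-dg}
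Let a marked category $\ce$ be differential graded. Each term of $b$ removes
at most one inner object. Hence $b^\circ_n=0$ for $n>2$, and $b_2^\circ$
applies $b_2$ to the two letters adjacent to the visible inner object. Thus
$\ce^\circ$ is differential graded, with the same identity morphisms. On
words of length at most one, $b^\circ$ and $f^\circ$ have the same components
as $b$ and $f$, and $r_0^\circ=r_0$. In particular, if a marked
\ainf-functor $f$ between differential graded categories is unital, then so
is $f^\circ$.

For differential graded $\cc$, the words of length one give a differential
graded embedding $j:\cc\to\Dr(\cc|\cb)$. For $U\in\Ob\cb$ the word
$1_Us\tens1_Us$ with inner object $U'$ is mapped by $b$ to $1_Us$. So it
defines an element
\begin{equation}\label{eq-epsilon}
\varepsilon_U\in\Dr(\cc|\cb)^{-1}(U,U),\qquad \varepsilon_Ud=1_U.
\end{equation}

\section{An $A_\infty$-functor and an $A_\infty$-transformation}

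In this section $\ce$ is a differential graded category.

\subsection{Cones.}\label{sec-cones}
For a cycle $q\in\ce^0(X,Y)$ and an object $Z$ define a complex $K(q,Z)$ by
\[ K^n(q,Z)=\ce^n(X,Z)\oplus\ce^{n+1}(Y,Z),\qquad
(v,p)d=(vd-q\cdot p,\,-pd). \]
It is acyclic if and only if $p\mapsto q\cdot p$ is a quasi-isomorphism. A
\emph{contraction} is a map $h$ of degree $-1$ with $dh+hd=1$. For $q=1_X$
there is the contraction
\begin{equation}\label{eq-standard}
(v,p)h=(0,-v).
\end{equation}

Let $\ca$ be an \ainf-category, let $f,g,u:\Ob\ca\to\Ob\ce$ be maps, and let
$r_X\in\ce^0(Xf,Xg)$ be cycles. Denote by $r_0\in[f,g]^0$ the cochain that
sends the empty word at $X$ to $r_X$ and kills nonempty words; then
$r_0\partial=0$. Suppose that each $K(r_X,Yu)$ is given a contraction $h$. A
pair $z=(v,p)\in[f,u]^n\oplus[g,u]^{n+1}$ is a family of maps
$Ts\ca(X,Y)\to K(r_X,Yu)$ of degree $n$. Put
\[ zL=zd+(-)^zbz=(v\partial-r_0\cdot p,\,-p\partial). \]
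The operators $z\mapsto zd$ and $z\mapsto zh$ anticommute with
$z\mapsto(-)^zbz$. Therefore
\begin{equation}\label{eq-L}
L^2=0,\qquad Lh+hL=1.
\end{equation}

We say that a linear operator on such pairs \emph{raises length} if the
$n$-th component of its value depends only on the components of its argument
with index less than $n$. Multiplication by a cochain with vanishing 0-th
component raises length.

\begin{lemma}\label{lem-compare}
Let $f,g,u:\ca\to\ce$ be \ainf-functors, and let $r:f\to g$ be a natural
transformation with 0-th component $(r_X)$. If all $K(r_X,Yu)$ are
contractible, then $p\mapsto r\cdot p$ is a quasi-isomorphism
$([g,u],\delta)\to([f,u],\delta)$. If $K(r_X,Z)$ is contractible for all $X$
and all $Z\in\Ob\ce$, then $r$ is invertible.
\end{lemma}

\begin{proof}
Form the complex $K(r,u)$ in the category $A_\infty(\ca,\ce)$. Its
differential is $(v,p)D=(v\delta-r\cdot p,-p\delta)$. By \eqref{eq-delta},
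$D-L$ consists of multiplications by $f$, $g$, $u$ and $r-r_0$, so it raises
length. By \eqref{eq-L}, $Dh+hD=1+N$, where $N$ raises length. This
null-homotopic chain map has the inverse $\sum_{m\ge0}(-N)^m$, the sum being
finite in each component. Hence $K(r,u)$ is acyclic. Under the second
hypothesis this holds for every $u$, and $r$ is invertible by the Yoneda
lemma in the ordinary category $H^0A_\infty(\ca,\ce)$.
\end{proof}

\begin{proposition}\label{pro-resolve}
Let $g:\Ob\ce\to\Ob\ce$ be a map, and let $r_X\in\ce^0(X,Xg)$ be cycles such
that all $K(r_X,Yg)$ are contractible. Then these data extend to a unital
\ainf-functor $g:\ce\to\ce$ and a natural transformation $r:\id_\ce\to g$.
Call $X$ \emph{fixed} if $Xg=X$ and $r_X=1_X$. The extension can be chosen so
that $g$ and $r$ restrict to the identity functor and its identity
transformation on the full subcategory of fixed objects.
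\end{proposition}

\begin{proof}
Apply Section~\ref{sec-cones} with $\ca=\ce$, $f=\id_\ce$ and $u=g$, using
the contraction \eqref{eq-standard} when $X$ is fixed. For a pair
$z=(v,g)\in[f,g]^0\oplus[g,g]^1$ with $z_0=0$ put
\[ r=r_0+v,\qquad Q=(f\cdot r-v\cdot g,\ g\cdot g). \]
Then $Q_0=0$, and the value of $Q$ on a word involves only the values of $z$
on its proper subwords. So the equation
\begin{equation}\label{eq-recursion}
z=-Qh
\end{equation}
defines $z$ recursively. By \eqref{eq-functor} and \eqref{eq-delta} we must
show that
\[ R=r\partial-r\cdot g+f\cdot r\qquad\text{and}\qquad G=g\cdot g-g\partial \]
vanish. The pair $F=(R,G)$ equals $zL+Q$, so \eqref{eq-recursion} and
\eqref{eq-L} give
\[ F=Q-QhL=QLh=FLh. \]
Substituting $f\partial=f\cdot f$, $g\partial=g\cdot g-G$ and
$r\partial=R+r\cdot g-f\cdot r$ in the Leibniz rule, we find
\begin{align*}
R\partial&=-r\cdot(g\partial)+(r\partial)\cdot g+f\cdot(r\partial)
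 +(f\partial)\cdot r=r\cdot G+R\cdot g+f\cdot R,\\
G\partial&=g\cdot(g\partial)-(g\partial)\cdot g=G\cdot g-g\cdot G.
\end{align*}
Consequently,
\[ (R,G)=FLh=(v\cdot G+R\cdot g+f\cdot R,\ g\cdot G-G\cdot g)h. \]
The right hand side is obtained from $(R,G)$ by a linear operator that raises
length. Hence $R=0$ and $G=0$.

For unitality put $w=1_Xs$ and $c=wg-1_{Xg}$. Evaluated on $w$, the equations
$R=0$ and $G=0$ read $(wv)d=r_X\cdot c$ and $cd=0$. So $(wv,c)$ is a cycle in
$K(r_X,Xg)$. It is a boundary, and therefore $c$ is a boundary.

On words that start at a fixed object, \eqref{eq-recursion} and
\eqref{eq-standard} give $(v,g)=(0,f\cdot r-v\cdot g)$. Hence on words with
only fixed objects we have $v=0$ and $g=f\cdot r_0=f$.
\end{proof}

\begin{corollary}\label{cor-unique}
Let $(g,r)$ and $(g',r')$ be two extensions of the data of
Proposition~\ref{pro-resolve} to an \ainf-functor and a natural
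transformation. There is a natural transformation $p:g\to g'$ with
$r\cdot p\equiv r'$. It is unique up to equivalence, and it is invertible.
\end{corollary}

\begin{proof}
Existence and uniqueness follow from Lemma~\ref{lem-compare} with $u=g'$. By
symmetry there is $p'$ with $r'\cdot p'\equiv r$. Then
$r\cdot p\cdot p'\equiv r$, and uniqueness gives $p\cdot p'\equiv1_g$.
Likewise $p'\cdot p\equiv1_{g'}$.
\end{proof}

\section{Derived categories}

From now on $\ca$ is an Abelian $\kk$-linear category, and $\cc$ is the
differential graded category of all complexes, or of bounded below complexes,
in $\ca$. The corresponding derived category is denoted $\Dr(\ca)$. Let
$\cb\subset\cc$ be the full subcategory of acyclic complexes. Let
$e:\ci\hookrightarrow\cc$ be the full subcategory of K-injective complexes;
thus $\cc(U,Z)$ is acyclic for $U\in\Ob\cb$, $Z\in\Ob\ci$. Put
$\cj=\cb\cap\ci$.

\subsection{Quasi-isomorphisms.}\label{sec-qis}
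Let $q:X\to Y$ be a quasi-isomorphism in $\cc$. Its cone $U=Y\oplus X[1]$,
with $(y,x)d=(yd+xq,-xd)$, belongs to $\cb$. The inclusions of the summands,
$m\in\cc^{-1}(X,U)$ and $n\in\cc^0(Y,U)$, satisfy $md=q\cdot n$ and $nd=0$.

Let $\ce$ be $\cc$ or $\Dr(\cc|\cb)$. The direct sum identities between $m$,
$n$ and the two projections hold in $\cc$, hence in $\ce$. So the map
\[ \ce(U,Z)\to K(q,Z),\qquad a\mapsto\bigl((-)^am\cdot a,\ n\cdot a\bigr), \]
is a bijection of degree $-1$. By the Leibniz rule it anticommutes with $d$.
This has two consequences.
\begin{enumerate}
\item[(K1)] If $\kk$ is a field and $Z$ is K-injective, the complex $K(q,Z)$
formed in $\cc$ is contractible. Indeed, $\cc(U,Z)$ is an acyclic complex of
vector spaces.
\item[(K2)] For every $Z$, the complex $K(q,Z)$ formed in $\Dr(\cc|\cb)$ is
contractible. Indeed, $a\mapsto(-)^a\varepsilon_U\cdot a$ is a contraction of
$\Dr(\cc|\cb)(U,Z)$ by \eqref{eq-epsilon}.
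\end{enumerate}

\begin{theorem}[Lyubashenko and Ovsienko]\label{thm-main}
Let $\kk$ be a field. Suppose that each $X\in\Ob\cc$ is given a
quasi-isomorphism $r_X:X\to Xi$ with $Xi\in\Ob\ci$, where $Xi=X$ and
$r_X=1_X$ for $X\in\Ob\ci$.
\begin{enumerate}
\item[\rm(a)] These data extend to a unital \ainf-functor $i:\cc\to\ci$ and a
natural transformation $r:\id_\cc\to ie$, with $ei=\id_\ci$ and $er=1_e$.
\item[\rm(b)] For any other extension $(i',r')$ there is a natural
transformation $p:ie\to i'e$ with $r\cdot p\equiv r'$. It is unique up to
equivalence, and it is invertible.
\item[\rm(c)] The \ainf-functors $\Dr(i):\Dr(\cc|\cb)\to\Dr(\ci|\cj)$ and
$\Dr(e)$ are unital and quasi-inverse. More precisely, $\Dr(e)\Dr(i)=\id$,
and $\Dr(r):\id\to\Dr(i)\Dr(e)$ is invertible.
\item[\rm(d)] The embedding $ej:\ci\to\Dr(\cc|\cb)$ has a unital
quasi-inverse $\pi$ with $j\pi=i$. The restriction of $\pi$ to $\Dr(\ci|\cj)$
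is quasi-inverse to the embedding $\ci\to\Dr(\ci|\cj)$.
\item[\rm(e)] The functor $j$ induces an equivalence
$\Dr(\ca)\to H^0\bigl(\Dr(\cc|\cb)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a), (b). By (K1), Proposition~\ref{pro-resolve} and
Corollary~\ref{cor-unique} apply to $\ce=\cc$. The resulting functor takes
values in the full subcategory $\ci$, so it has the form $ie$.

(c). The functor $i$ takes $\Ob\cb$ into $\Ob\cj$. By Sections
\ref{sec-quotient} and~\ref{sec-dg}, the functors $\Dr(i)$ and $\Dr(e)$ are
unital, $\Dr(e)\Dr(i)=\Dr(ei)=\id$, and $\Dr(r)$ is natural with 0-th
component $(r_X)$. It is invertible by (K2) and Lemma~\ref{lem-compare}.

(d). Consider the differential graded category $\wt\cc$. Resolve a visible
object $X$ by $r_X:X\to Xi$, with $Xi$ visible. Resolve a hidden object $U'$
by the zero morphism $U'\to0'$, where $0'$ is the hidden copy of the zero
complex. All these morphisms are quasi-isomorphisms to K-injective complexes.
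By (K1), Proposition~\ref{pro-resolve} gives a unital marked \ainf-functor
$g:\wt\cc\to\wt\cc$ and a natural transformation $\rho:\id\to g$. For pairs
of visible objects we use the same contractions as in (a). Then
\eqref{eq-recursion} shows that $g$ agrees with $ie$ on $\cc$.

The only hidden object in the image of $g$ is $0'$, and a word with inner
object $0'$ is zero. So the components of $g^\circ$ take values in $s\ci$.
That is,
\[ g^\circ=\pi ej \]
for a unital \ainf-functor $\pi:\Dr(\cc|\cb)\to\ci$. We have $j\pi=i$, hence
$ej\pi=\id_\ci$. The natural transformation $\rho^\circ:\id\to\pi ej$ has
0-th component $(r_X)$, so it is invertible by (K2) and
Lemma~\ref{lem-compare}.

Both $g$ and $\rho$ restrict to the full subcategory $\wt\ci\subset\wt\cc$
associated with $\cj\subset\ci$. Hence $g^\circ$ and $\rho^\circ$ restrict to
$\Dr(\ci|\cj)$. There the 0-th component of $\rho^\circ$ consists of identity
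morphisms, so the restricted transformation is invertible by
\eqref{eq-standard} and Lemma~\ref{lem-compare}.

(e). By (K2) and the Yoneda lemma, $H^0(j)$ inverts quasi-isomorphisms. So it
factors through $\Dr(\ca)$. The composite
\[ H^0(\ci)\to\Dr(\ca)\to H^0\bigl(\Dr(\cc|\cb)\bigr) \]
is $H^0(ej)$, which is an equivalence by (d). The first arrow is essentially
surjective by hypothesis. It is fully faithful, because morphisms to a
K-injective complex are the same in the homotopy category and in the derived
category \cite[Proposition~1.5]{Spa}. Hence the second arrow is an
equivalence.
\end{proof}

\begin{remark}
The hypothesis that $\kk$ is a field enters only in (K1). The theorem and its
proof hold over any commutative ring, provided that the complexes $\cc(U,Z)$
are contractible for all $U\in\Ob\cb$ and $Z\in\Ob\ci$.
\end{remark}

\end{document}
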